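\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathrm{even}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\title{On the rigidity of the quantum cohomology algebras\\ of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note determines the big quantum cohomology algebras of Fano complete intersections in projective space, and the Jordan form of their Euler operators. Apart from one family of varieties, the algebra does not change when its parameter moves.

Let $V$ be a smooth projective variety of dimension $n$, with Poincar\'e pairing $(\ ,\ )$. For $w\in H^{\ev}(V)$, the genus zero potential and the quantum product on $H^*(V)$ are given by
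\[
\Phi(w)=\sum_{A,k}\frac{q^A}{k!}\langle w,\dots,w\rangle_{0,k,A},\qquad
(\alpha\bullet_w\beta,\gamma)=\sum_{A,k}\frac{q^A}{k!}\langle\alpha,\beta,\gamma,w,\dots,w\rangle_{0,k+3,A}.
\]
Let $\mu$ act on $H^k(V)$ by $(k-n)/2$. The Euler field is
\[
E(w)=c_1(V)+\bigl(1-\tfrac n2-\mu\bigr)w;
\]
the field $X(w)$ of [TX] is $-2E(w)$. One calls $V$ semi-simple in Dubrovin's sense if $E(w)\bullet_w$ has distinct eigenvalues for generic $w$. Tian [T] conjectured this for all Fano manifolds. He also proposed a weaker form, in which both $w$ and the operator are restricted to the subring generated by $H^2(V)$.

Now let $V\subset\mathbb P^{n+r}$ be a smooth Fano complete intersection of dimension $n\ge3$ and degrees $d_1,\dots,d_r\ge2$, and set $q=1$. Then $H^*(V)=W\oplus P$, where $W$ is spanned by the powers of the hyperplane class $H$ and $P$ is the primitive part of $H^n(V)$. Put
\[
m=\sum_i(d_i-1),\qquad \rho=n+1-m,\qquad b=\dim P.
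\]
Thus $\rho$ is the Fano index.

The main theorem of Tian and Xu [TX] asserts the weaker conjecture when $n>2m-1$ and $(n,m)\ne(7,2)$. That statement is false for $m\ge2$. Hu [H1] proved that $W$ is nowhere semi-simple when the monodromy is infinite. He also recorded Perrin's observation that the coefficient $\frac12l_0^2$ in [TX] should be $l_0^2$, which makes the decisive determinant vanish to first order. In fact a theorem of David and Hertling [DH] shows that the Jordan type on $W$ is constant for $w\in W$ (Lemma 4 below; see also [C], [CHL]). The stronger conjecture fails whenever $V$ is not of Hodge--Tate type [BM], [HMT].

These results leave open how much of the algebra becomes semi-simple when $w$ also moves in the primitive directions. The closest work is that of Cai, Harder and Lee [CHL]. They restrict the possible splittings for weighted complete intersection fourfolds, and find the multiplicities and Jordan partitions for families of index two. We answer the question for complete intersections in projective space of every dimension and degree.

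\begin{theorem}
Let $V\subset\mathbb P^{n+r}$ be a smooth Fano complete intersection with $n\ge3$ and $m\ge2$, other than an even-dimensional intersection of two quadrics. For all $w$ in a neighborhood of $0$ in $H^{\ev}(V)$, the product $\bullet_w$ converges and the following hold.

\textup{(a)} There are holomorphic coordinates on this neighborhood in which the quantum product of vector fields has constant structure constants. The algebra $(H^*(V),\bullet_w)$ is isomorphic to the small quantum cohomology algebra $(H^*(V),\bullet_0)$.

\textup{(b)} The operator $E(w)\bullet_w$ on $H^*(V)$ has exactly $\rho+1$ eigenvalues. Of these, $\rho$ are simple and one has multiplicity $m+b$.

\textup{(c)} The Jordan blocks of the multiple eigenvalue have sizes $(m,1^b)$, unless $V$ is a cubic hypersurface of even dimension $n\ge6$ and the primitive part $x$ of $w$ is nonzero. In that case the sizes are $(3,1^{b-1})$ if $(x,x)\ne0$, and $(2,2,1^{b-2})$ if $(x,x)=0$.
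\end{theorem}

If $m\le1$, then $\bullet_0$ is semi-simple [B2], and (a) holds in Dubrovin's canonical coordinates [D]. For an even-dimensional intersection of two quadrics, $\bullet_w$ is semi-simple for generic $w$ but not for $w=0$ [H2]. These are therefore the only Fano complete intersections of dimension at least three for which (a) fails. For odd $n$, Theorem 1 follows quickly from [DH]; its new content is in even dimension.

The stability of the eigenvalues in primitive directions is not special to projective space, or to Fano varieties. In the next statement, ``generic'' refers to fraction fields of rings of formal series over the Novikov ring.

\begin{theorem}
Let $V$ be a smooth very ample divisor in a smooth projective variety, with $\dim V\ge4$ even. Assume that the monodromy group on the vanishing cohomology $P$ is infinite, and let $W$ be the orthogonal complement of $P$ in $H^{\ev}(V)$. At the generic point of $W$, the operator $E\bullet$ acts on $P$ by a scalar $u$, which is an eigenvalue on $W$ of some multiplicity $m\ge2$.

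If $m\ge3$, then $E\bullet$ on $H^{\ev}(V)$ has the same number of eigenvalues, with the same multiplicities, at the generic point of $H^{\ev}(V)$ as at the generic point of $W$. If $m=2$, the only possible difference is that one simple eigenvalue separates from $u$.
\end{theorem}

We do not know whether the last possibility ever occurs. Theorem 1 excludes it for Fano complete intersections in projective space.

One reason to study these eigenvalues is that they index the factors of quantum cohomology used as birational invariants in [KKPY] and [CHL]. By Theorem 1, the factors visible in the small quantum cohomology of $V$ already form the finest decomposition.

The tools are three algebraic lemmas in section 1. The first builds a solution of the associativity equations whose product is constant in the primitive directions. It uses the loop group method of Barannikov [Ba] and Givental [G2]. The second identifies this solution with $\Phi$. The use of monodromy goes back to [T], and the reduction to one primitive variable, with equations (2) below, is due to Hu [H1]. Hu also discovered that successive coefficients of $\Phi$ satisfy quadratic equations with a double root; he proved this at the first order and conjectured it in general. Lemma 2 exploits the same phenomenon. The third lemma gives Theorem 2. Section 2 contains the computations for complete intersections.

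Varieties and cohomology are over $\C$. As in [TX], the parameter $w$ is always an even class.

\section{Three algebraic lemmas}

Let $M=W\oplus P$ be an orthogonal sum of vector spaces with nondegenerate symmetric forms, with $b=\dim P\ge3$ and a distinguished vector $\one\in W$. Write
\[
w=t+x\quad(t\in W,\ x\in P),\qquad s=\tfrac12(x,x).
\]
We write $\nabla$ for the gradient, regard Hessians as endomorphisms or as bilinear forms, and put $(v\otimes v')v''=(v',v'')v$. Fix $c_1\in W$, a number $n$, and a skew endomorphism $\mu$ with $\mu P=0$ and $\mu\one=-\frac n2\one$. Let $E=c_1+(1-\frac n2-\mu)w$.

A \emph{potential} is a formal series $\Phi$ such that $(\Hess\Phi)\one=w$ and the product $v\bullet v'=(\partial_v\Hess\Phi)v'$ is associative. It is \emph{invariant} if it is $O(P)$-invariant, that is, a series in $t$ and $s$.

Let $\Phi$ be invariant and put $U=\Phi_s$. Differentiating $\partial_e\Phi=(e,x)U$ twice gives
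\begin{equation}
e\bullet{}=(e,x)\Hess U+e\otimes\nabla U+\nabla U\otimes e\qquad(e\in P).
\end{equation}
After extending scalars, choose orthonormal $e,e'\in P$ orthogonal to $x$. They are orthogonal to $\nabla U=\nabla_tU+U_sx$. So $e\bullet v=(\partial_vU)e+(e,v)\nabla U$, and in particular $e\bullet e=\nabla U$ and $e\bullet e'=0$. Expanding $e\bullet\one$, $(e\bullet e)\bullet e'$ and $(e\bullet e)\bullet v$, we get
\begin{equation}
\partial_\one U=1,\qquad(\nabla U,\nabla U)=0,\qquad v\bullet\nabla U=(\partial_vU)\nabla U.
\end{equation}
Thus $dU$ is a character of the algebra. Put $u=U|_W$ and $\Theta=\nabla u$. At a point $\tau\in W$, the space $W$ is a subalgebra. It acts on $P$ through $du$, and $\Theta$ is a nonzero element of $W$ with square zero.

\begin{lemma}
Let $\Phi$ be an invariant potential for which $\Phi|_W$ and $u$ converge. Let $\Psi=\sum_{k\ge0}\Psi_k(\tau)z^k$ be a formal series whose coefficients are holomorphic germs $(W,0)\to W$, and put $\bar\Psi(z)=\Psi(-z)$. Assume that $\Psi_0(0)\ne0$ and that, for a constant $\nu$ and all $v\in W$,
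\begin{equation}
z\partial_v\Psi+v\bullet_\tau\Psi=(\partial_vu)\Psi,\qquad(\bar\Psi,\Psi)=0,\qquad(z\partial_z+\partial_E+\mu)\Psi=\nu\Psi.
\end{equation}
Put $f=(\Psi_0,\one)$, $Z=f^2\Theta$ and $\lambda=1-\nu$. Then $f(0)\ne0$, and there are a convergent invariant potential $\tilde\Phi\equiv\Phi\pmod{s^2}$ and holomorphic coordinates $(\tau,y)\in W\times P$ on $(M,0)$ with the following properties. Here $\sigma=\frac12(y,y)$, and $\hat p$ denotes differentiation in $y$ along $p\in P$.

\textup{(i)} We have $t=\tau+O(\sigma)$ and $x=\alpha y$ with $\alpha=f+O(\sigma)$, where $t$ and $\alpha$ are functions of $\tau$ and $\sigma$.

\textup{(ii)} For vector fields $\xi,\eta$ in the variable $\tau$, the product $*$ of $\tilde\Phi$ is given by
\[
\xi*\eta=\xi\bullet_\tau\eta,\qquad \xi*\hat p=(\partial_\xi u)\hat p,\qquad \hat p*\hat p'=(p,p')Z(\tau).
\]

\textup{(iii)} In these coordinates $E=E(\tau)+\lambda\hat y$.

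\textup{(iv)} We have $\tilde\Phi_s=u(\tau)$ and $\tilde\Phi_{ss}|_W=-(\Theta,\Psi_1)/f$.
\end{lemma}

\begin{proof}
Pairing the constant term of the first equation in (3) with $\one$ gives $\Psi_0=f\Theta$. Hence $f(0)\ne0$.

Let $B^0(\tau)=\Hess\Phi(\tau)$, which acts on $P$ by $u(\tau)$. Put $C=dB^0$, and consider the connection $\mathcal D=d+z^{-1}C$ on the trivial bundle with fiber $M$ over $(\tau,y)$-space. For $p\in P$ define
\[
A_pv=(\bar\Psi,v)p+(p,v)\Psi.
\]
By (3), $A_p$ commutes with $\mathcal D$ for constant $p$, and $A_pA_{p'}=(p,p')\Psi\otimes\bar\Psi$. So these operators commute, and their triple products vanish. Moreover $A_p(-z)^*=A_p(z)$, where the star denotes the adjoint. Therefore $g=\exp(A_y/z)$ satisfies
\[
g(-z)^*g(z)=1,\qquad g^{-1}\mathcal Dg=\mathcal D+z^{-1}A_{dy}.
\]

We look for $G=1+z^{-1}G_1+z^{-2}G_2$ such that $R=g^{-1}G$ has no pole at $z=0$. For $v\in M$ put
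\[
Gv=v+z^{-1}\bigl(\alpha(y+\sigma\Psi_1)+\gamma\Psi_0\bigr)+z^{-2}\sigma\alpha\Psi_0,
\]
with scalars $\alpha,\gamma$ to be found. Write $p_{ij}=(\Psi_i,\Psi_j)$. By (3), $p_{00}=0$ and $p_{11}=2p_{02}$. It follows that $(\bar\Psi,Gv)=k_0+k_1z+\cdots$, where
\[
k_0=(\Psi_0,v)-\sigma p_{02}\alpha-p_{01}\gamma,\qquad
k_1=-(\Psi_1,v)+\sigma(p_{12}-p_{03})\alpha+p_{02}\gamma.
\]
Also $(y,Gv)=(y,v)+2\sigma\alpha/z$. Since $g^{-1}=1-z^{-1}A_y+z^{-2}\sigma\Psi\otimes\bar\Psi$, the polar part of $g^{-1}Gv$ is
\[
(k_0-\alpha)\bigl(z^{-2}\sigma\Psi_0+z^{-1}(\sigma\Psi_1-y)\bigr)+z^{-1}\bigl(\gamma+\sigma k_1-(y,v)\bigr)\Psi_0.
\]
The equations $\alpha=k_0$ and $\gamma+\sigma k_1=(y,v)$ form a linear system for $(\alpha,\gamma)$, with determinant $1$ at $\sigma=0$. Its solution defines a holomorphic, $O(P)$-equivariant $G$. At $y=0$ we have $G=R=1$, so $R$ is an invertible power series in $z$.

In the identity $G(-z)^*G(z)=R(-z)^*R(z)$, the left side is $1$ plus negative powers of $z$, and the right side has no negative powers. Both are therefore $1$. Thus $G^{-1}$ is a polynomial in $z^{-1}$ and $G_1$ is symmetric. Put $B=B^0+G_1$ and $R_0=R|_{z=0}$. The coefficient of $z^{-1}$ in $G^{-1}\mathcal DG=R^{-1}(g^{-1}\mathcal Dg)R$ is
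\begin{equation}
dB=R_0^{-1}\bigl(C+f\,dy\otimes\Theta+f\,\Theta\otimes dy\bigr)R_0.
\end{equation}
From now on $\alpha,\gamma$ refer to $v=\one$. They are functions of $(\tau,\sigma)$, with $\alpha=f+O(\sigma)$ and $\gamma=O(\sigma)$. Hence
\begin{equation}
w=B\one=\tau+\alpha(y+\sigma\Psi_1)+\gamma\Psi_0
\end{equation}
is a change of coordinates satisfying (i).

Put $a_p=f(p\otimes\Theta+\Theta\otimes p)$. By (2),
\[
C_\xi C_\eta=C_{\xi\bullet\eta},\qquad C_\xi a_p=a_pC_\xi=(\partial_\xi u)a_p,\qquad a_pa_{p'}=(p,p')f^2\,\Theta\otimes\Theta=(p,p')C_Z.
\]
So by (4) the derivatives $\partial_vB$ in the coordinates $w$ commute. Since $(\partial_vB)\one=v$, it follows that $(\partial_vB)v'=(\partial_{v'}B)v$. As $B$ is symmetric, it is the Hessian of a function $\tilde\Phi$, which we choose with the same 1-jet at $0$ as $\Phi$. This function is invariant and equals $\Phi$ on $W$. The three identities above show that it is a potential with the product (ii).

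If $e\in P$ is orthogonal to $y$, then $G_1e=0$, so $\tilde\Phi_se=Be=u(\tau)e$. Thus $\tilde\Phi_s=u(\tau)$, and $\tilde\Phi\equiv\Phi$ modulo $s^2$. By (5), $u(t)=u(\tau)+f\sigma(\Theta,\Psi_1)+O(\sigma^2)$, while $s=f^2\sigma+O(\sigma^2)$. This proves (iv).

Finally, let $\tilde E=E(\tau)+\lambda\hat y$ and $\mathcal E=z\partial_z+\partial_{\tilde E}+\operatorname{ad}\mu$. By (3), $\mathcal EA_y=(\nu+\lambda)A_y=A_y$, so $\mathcal Eg=0$. Hence $G^{-1}\mathcal EG=R^{-1}\mathcal ER$, and both sides vanish, as before. This gives $\partial_{\tilde E}G_1=G_1+[G_1,\mu]$. Applying it to $\one$, we get $\partial_{\tilde E}w=c_1+(1-\frac n2-\mu)w$, which is (iii).
\end{proof}

\begin{lemma}
In the situation of Lemma 1, suppose that there are vector fields $\xi,\eta$ on $(W,0)$ with $\partial_\xi u=\partial_\eta u=0$ and $\xi\bullet\eta=Z$. Then $\Phi=\tilde\Phi$.
\end{lemma}

\begin{proof}
Suppose that $\Phi-\tilde\Phi=\beta(t)s^l+O(s^{l+1})$, with $\beta\ne0$ and $l\ge2$. Let $T(v,v')=v\bullet v'-v*v'$, both products being taken at the same point $w$. Since $b\ge3$, there are $p,e\in P$ with $p\ne0$, $(p,p)=(p,e)=0$ and $(e,e)=1$. By (ii), the $*$-product of $\hat p$ with each of $\hat p,\hat e,\xi,\eta$ is zero, and $\hat e*\hat e=\xi*\eta=Z$. Associativity of $\bullet$ gives
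\[
(\hat p\bullet\hat p,\hat e\bullet\hat e)=(\hat p\bullet\hat e,\hat p\bullet\hat e),\qquad
(\hat p\bullet\hat p,\xi\bullet\eta)=(\hat p\bullet\xi,\hat p\bullet\eta).
\]
On subtracting, the terms linear in $T$ cancel:
\begin{equation}
\bigl(T(\hat p,\hat p),\,T(\hat e,\hat e)-T(\xi,\eta)\bigr)
=\bigl(T(\hat p,\hat e),T(\hat p,\hat e)\bigr)-\bigl(T(\hat p,\xi),T(\hat p,\eta)\bigr).
\end{equation}

Expand in powers of $x$, and put $F=s^l$. The lowest part of $T$ has degree $2l-3$ and equals $\beta T_0$. Here $T_0$ vanishes if either argument lies in $W$, and for $v,v'\in P$,
\[
T_0(v,v')=F''\bigl((v,v')x+(v,x)v'+(v',x)v\bigr)+F'''(v,x)(v',x)x.
\]
At $x=0$ we have $\hat p=fp$, $\hat e=fe$ and $\xi,\eta\in W$. So the part of (6) of degree $4l-6$ is
\[
f^4\beta^2\bigl[(T_0(p,p),T_0(e,e))-(T_0(p,e),T_0(p,e))\bigr]=0.
\]
For $x$ orthogonal to $e$ we have
\[
T_0(p,p)=2F''(p,x)p+F'''(p,x)^2x,\qquad T_0(e,e)=F''x,\qquad T_0(p,e)=F''(p,x)e.
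\]
The bracket then equals
\[
(p,x)^2F''(F''+2sF''')=l^2(l-1)^2(2l-3)\,(p,x)^2s^{2l-4}.
\]
This is not identically zero on $e^\perp$. Hence $\beta=0$, a contradiction.
\end{proof}

The last lemma needs neither $\Psi$ nor convergence. Let $\Phi$ have coefficients in an integral domain $\Lambda\supset\C$. Let $K$ be an algebraic closure of the fraction field of $\Lambda[[t]]$, and let $L$ be the field of Puiseux series in $s$ over $K$. If $\Phi$ is invariant, the characteristic polynomial of $E\bullet$ has coefficients in $K[[s]]$. Its roots lie in $L$, and their constant terms are the eigenvalues at the generic point of $W$.

\begin{lemma}
Let $\Phi$ be an invariant potential such that
\begin{equation}
\partial_v(E\bullet)=v\bullet{}+[v\bullet,\mu]\quad(v\in M),\qquad \partial_EU=U.
\end{equation}
Let $m$ be the multiplicity of $u$ as an eigenvalue of $E\bullet$ on $W\otimes K$ at $x=0$. Then $m\ge2$. If two distinct eigenvalues in $L$ have the same constant term, then $m=2$, one of them is $U$, and the other is simple. There is at most one such pair.
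\end{lemma}

\begin{proof}
By (2) and (7), $U$ is an eigenvalue. The generalized $u$-eigenspace in $W\otimes K$ is a factor of that algebra containing the nonzero nilpotent $\Theta$, so $m\ge2$.

We work over an algebraic closure of the fraction field of $L[x]/((x,x)-2s)$. All our derivations extend to this field, with $\partial_e$ acting on $L$ as $(e,x)\partial_s$ for $e\in P$. Consider a local factor $\mathcal A_j$ of the algebra, with projector $\Pi_j$, dimension $m_j$, character $\chi_j$ and eigenvalue $u_j=\chi_j(E)$. The derivative of $\Pi_j$ maps its image into its kernel and its kernel into its image. So (7) gives
\[
m_j\partial_vu_j=\partial_v\tr(\Pi_jE\bullet)=\tr(\Pi_jv\bullet)=m_j\chi_j(v).
\]
Thus $\chi_j=du_j$. In particular distinct local factors have distinct eigenvalues, and $\nabla u_j$ spans the socle of $\mathcal A_j$. These gradients are mutually orthogonal, and $\nabla u_j$ is non-isotropic exactly when $m_j=1$. We number the factors so that $u_0=U$.

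Let $\Pi$ be the sum of the $\Pi_j$ for which $u_j$ has constant term $u$. By Hensel's lemma, $\Pi$ is a polynomial in $E\bullet$ over $K[[s]]$. It is equivariant, and at $x=0$ it is the identity on $P$. The vector field $\Pi x$ therefore acts on $L$ as $(1+O(s))2s\partial_s+O(s)\partial_t$. It kills every eigenvalue with constant term different from $u$, but it kills no nonzero series of positive order. So two such eigenvalues with the same constant term are equal.

If $\varphi,\varphi'\in L$ are nonzero and have positive orders $\kappa,\kappa'$, then
\[
(\nabla\varphi,\nabla\varphi')=2s\varphi_s\varphi'_s+(\nabla_t\varphi,\nabla_t\varphi')
\]
has order exactly $\kappa+\kappa'-1$, and so is nonzero. But for distinct nonzero indices $i,j$, the gradients of $u_i-U$ and $u_j-U$ are orthogonal. Hence at most one eigenvalue $u_1\ne U$ has constant term $u$. Suppose it exists. Put $\varphi=u_1-U$, of order $\kappa>0$, and $v=\nabla u_1$. Then $h=(v,v)=(\nabla\varphi,\nabla\varphi)\ne0$. So $u_1$ is simple and $m_0=m+b-1$. It remains to prove that $m=2$.

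Let $S=\Hess u_1$. Differentiating $(v,Y\bullet Y')=(v,Y)(v,Y')$ along $X$ gives the tensor identity
\[
\Phi^{(4)}(X,v,Y,Y')+(SX,Y\bullet Y')=(SX,Y)(v,Y')+(v,Y)(SX,Y').
\]
For $X,Y\in\mathcal A_0$, apply it to the triples $(X,Y,v)$ and $(v,X,Y)$. The result is $h(SX,Y)=-(Sv,X\bullet Y)$. So $\Pi_0S$ acts on the local algebra $\mathcal A_0$ as a multiplication operator, and has a single eigenvalue there. A vector $e\in P$ orthogonal to $x$ lies in $\mathcal A_0$ by (1), and satisfies $Se=(\partial_su_1)e$. Therefore
\[
\tr(\Pi_0\Hess u_1)=m_0\,\partial_su_1.
\]
Formula (1) with $e=x$ reads $2s\Hess U=x\bullet{}-x\otimes\nabla U-\nabla U\otimes x$. It gives
\[
\tr(\Pi_0\Hess U)=(m_0-2)U_s,\qquad \Hess U(v,v)=h\,\partial_su_1.
\]
Next, differentiating $(\nabla U,\nabla U)=(\nabla U,\nabla\varphi)=0$ gives $(\Hess U)\nabla U=0$ and $(\Hess\varphi)\nabla U=-(\Hess U)v$. Since $\Pi_1=v\otimes v/h$ and $v=\nabla U+\nabla\varphi$, we obtain
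\[
\tr(\Pi_0\Hess\varphi)=m_0\varphi_s+2U_s,\qquad
\tr(\Pi_1\Hess\varphi)=h^{-1}\Hess\varphi(\nabla\varphi,\nabla\varphi)-2\,\partial_su_1.
\]
The sum of these equations is
\[
\tr(\Pi\Hess\varphi)-\frac{(\nabla\varphi,\nabla h)}{2h}=(m_0-2)\varphi_s.
\]
Compare the terms of order $\kappa-1$. The trace is $b\varphi_s+2s\varphi_{ss}+O(s^\kappa)$, and contributes $b+2\kappa-2$ times the leading term of $\varphi_s$. As $h$ has order $2\kappa-1$, the fraction contributes $2\kappa-1$ times that term. Hence $b-1=m_0-2$, that is, $m=2$.
\end{proof}

\section{The computations}

We first recall what monodromy gives. Let $V$ be a smooth very ample divisor of dimension $n\ge3$ in a smooth projective variety. The monodromy group acts irreducibly on the complex vanishing cohomology $P$, with no nonzero invariants, and trivially on its orthogonal complement. For even $n$ it is either finite or Zariski dense in $O(P)$ [De, 4.4]. If it is infinite, then $\dim P\ge3$, since otherwise the Hodge--Riemann relations make the integral form on $P$ definite. For a complete intersection in projective space of even dimension $n\ge4$, it is finite only for linear spaces, quadrics and intersections of two quadrics ([B1]; see also [H1, \S2]).

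Gromov--Witten invariants are deformation invariant. So for even $n$ and infinite monodromy, $\Phi$ is an invariant potential in the sense of section 1. It satisfies (7), because
\[
\partial_E\Phi=(3-n)\Phi+\tfrac12(c_1\cup w,w)\qquad\text{and}\qquad c_1\cup P=0.
\]

Until the proof of Theorem 2, $V$ is a Fano complete intersection in projective space with $n\ge3$ and $m\ge2$. By monodromy, $W$ is a subalgebra at each of its points. The restriction $\Phi|_W$ converges near $0$ by Zinger's estimates [Z] (see also [H1]).

Restore $q$ in the small quantum product for a moment. Put $\tilde H=H$ if $\rho\ge2$, and $\tilde H=H+q\prod d_i!$ if $\rho=1$. Let
\[
\Delta=\prod_i d_i^{d_i},\qquad\theta=q\partial_q,\qquad D=-z\theta+\tilde H\bullet.
\]
Givental's theorem [G1, \S\S9--10] gives the following relation in $W[q,z]$:
\begin{equation}
D^{n+1}\one=\Delta q\prod_{i=1}^r\prod_{j=1}^{d_i-1}\Bigl(D-\frac{j}{d_i}z\Bigr)\one.
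\end{equation}
The vectors $D^k\one$, $0\le k\le n$, form a basis over $\C[q,z]$, since $D^k\one$ is $H^k$ plus a combination of lower powers of $H$. In particular
\[
(W,\bullet_0)=\C[\tilde H]/\bigl(\tilde H^m(\tilde H^\rho-\Delta)\bigr),
\]
and $E(0)=\rho H$ generates this algebra.

David and Hertling [DH, main theorem] prove that a germ of a holomorphic $F$-manifold whose Euler field generates the tangent algebra is a product, with one factor for each Jordan block of $E\bullet$. A block of size $k$ gives the constant multiplication of $\C[\zeta]/(\zeta^k)$. Frobenius manifolds are $F$-manifolds [HM], so we have the following.

\begin{lemma}
There are holomorphic coordinates on $(W,0)$ in which the product is the constant multiplication of
$\mathcal A=\C^\rho\times\C[\zeta]/(\zeta^m)$.
For all $\tau$ near $0$, the operator $E\bullet_\tau$ on $W$ has $\rho$ simple eigenvalues and one further eigenvalue, with a single Jordan block of size $m$.\qed
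\end{lemma}

Let $\pi_1,\dots,\pi_\rho$ be the idempotents of the simple factors, and $\pi_0$ that of the last factor.

In the next two lemmas, $n$ is even and $V$ is as in Theorem 1. Since $\Theta$ is nilpotent, (2) shows that it is a nonzero multiple of $\zeta^{m-1}$ and that $du$ is the character of the last factor. So $u=du(E)$ is the multiple eigenvalue, and it is holomorphic. The field $N=E-u\one$ on $W$ satisfies $N(0)=\rho\tilde H$.

\begin{lemma}
Let $a=1/\max d_i$; for a cubic hypersurface we also allow $a=2/3$. There is a series $\Psi$ satisfying the hypotheses of Lemma 1, with $\nu=\frac n2-a\rho$ and $f(0)=1$. For a cubic, $(\Theta,\Psi_1)=2-9a$ at $\tau=0$.
\end{lemma}

\begin{proof}
Let $Q(\theta)=\prod_i\prod_{j=1}^{d_i-1}(\theta+j/d_i)$. Replacing $D$ by $-z\theta$ in (8) gives the scalar equation
\begin{equation}
\bigl(\Delta qQ(\theta)-(-z)^\rho\theta^{n+1}\bigr)\psi=0.
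\end{equation}
For any $a>0$ define
\[
\psi_a=\sum_{k\ge0}c_k(-z)^{\rho k}q^{-a-k},\qquad c_0=1,\qquad c_{k+1}=\frac{(-a-k)^{n+1}}{\Delta\,Q(-a-k-1)}\,c_k.
\]
The denominators are nonzero because the roots of $Q$ lie in $(-1,0)$. The operator in (9) sends $\psi_a$ to $\Delta Q(-a)q^{1-a}$. So $\psi_a$ is a solution for our values of $a$.

Define $\Psi^\circ\in q^{-a}W[q^{\pm1}][[z]]$ by
\[
(D^k\one,\Psi^\circ)=(-z\theta)^k\psi_a\qquad(0\le k\le n).
\]
By (8) and (9), this formula also holds for $k=n+1$. Hence $-z\theta(v,\Psi^\circ)=(Dv,\Psi^\circ)$ for all $v\in W[q,z]$, which means that
\begin{equation}
z\theta\Psi^\circ+\tilde H\bullet\Psi^\circ=0.
\end{equation}

It follows that $(\bar\Psi^\circ,\Psi^\circ)$ is independent of $q$. All its exponents of $q$ lie in $-2a+\mathbb Z$, so it vanishes unless $a=\frac12$. In that case all $d_i=2$, and $Q=(\theta+\frac12)^m$ with $m\ge2$. Then $\partial_a\psi_a|_{a=1/2}$ also solves (9). It yields a solution $\Psi'-\Psi^\circ\log q$ of (10), with $\Psi'$ free of logarithms. The pairing of this solution with $\bar\Psi^\circ$ is independent of $q$, so its coefficient of $\log q$ vanishes. Thus $(\bar\Psi^\circ,\Psi^\circ)=0$ in all cases.

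Give $z,H,q$ the degrees $1,1,\rho$. Then $\Psi^\circ$ is homogeneous of degree $n-a\rho$. Together with (10), this shows that $\Psi^\circ|_{q=1}$ satisfies
\begin{equation}
N\bullet\Psi=z(z\partial_z+\mu-\nu)\Psi
\end{equation}
at $\tau=0$. The operators $\partial_v+z^{-1}(v\bullet{}-\partial_vu)$, $v\in W$, commute with each other. By (7) they also commute with $z\partial_z+\mu-z^{-1}N\bullet$. So $\Psi^\circ|_{q=1}$ extends uniquely to a solution $\Psi\in W((z))[[\tau]]$ of the first equation in (3), and this solution satisfies (11) and $(\bar\Psi,\Psi)=0$. The last equation in (3) follows from the first and (11).

We must show that $\Psi$ has no pole in $z$. The fields $\one,N,\dots,N^n$ form a frame, and $du(N)=0$. So each $v\in W$ can be written as $v=(\partial_vu)\one+Y_v\bullet N$ with $Y_v$ holomorphic. Substituting (11) into the first equation of (3), we obtain
\[
\partial_v\Psi_k=-Y_v\bullet(k+\mu-\nu)\Psi_k\qquad(k\in\mathbb Z).
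\]
For each $k$ this is a linear system with holomorphic coefficients. Hence $\Psi_k$ converges. It vanishes for $k<0$, because it vanishes at $\tau=0$. Also $f(0)=c_0=1$.

For a cubic, Beauville's formulas [B2] are
\[
H\bullet H^k=H^{k+1}\ \ (k\le n-3),\qquad H\bullet H^{n-2}=H^{n-1}+6q,\qquad H\bullet H^{n-1}=H^n+15qH,
\]
where powers of $H$ are cup powers. Thus $D^n\one=H^n+21qH-6qz$. At $\tau=0$ and $q=1$, the character $du$ kills $H$. It therefore takes the value $-6$ on $H^{n-1}$ and vanishes on the other positive powers. Hence
\[
3\Theta=H^n-6H=D^n\one-27D\one+6z\one.
\]
Pairing with $\Psi^\circ$ and taking the coefficient of $z$ gives $3(\Theta,\Psi_1)=6-27a$.
\end{proof}

Let $\Phi^{(a)}$ be the potential that Lemma 1 attaches to this series.

\begin{lemma}
The Gromov--Witten potential of $V$ is $\Phi^{(a)}$ with $a=1/\max d_i$.
\end{lemma}

\begin{proof}
Write $Z=\omega\zeta^{m-1}$, where $\omega$ is a function on $W$. If $m\ge3$, apply Lemma 2 with $\xi=\zeta$ and $\eta=\omega\zeta^{m-2}$.

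If $m=2$, then $V$ is a cubic. Hu [H1] proved a reconstruction theorem in this case; we give a direct argument in our coordinates. For $a=\frac13$ and $a=\frac23$, we have $\lambda=(4-n)/6\le0$ and $\lambda=(n+2)/6\ge1$ respectively. Fix either value of $a$. Let $\Phi'\ne\Phi^{(a)}$ be an invariant potential with $\Phi'\equiv\Phi\pmod{s^2}$ and $\partial_E\Phi'_s=\Phi'_s$. Write
\[
\delta=\Phi'_s-\Phi^{(a)}_s=\beta(t)s^k+O(s^{k+1}),\qquad\beta\ne0,\quad k\ge1.
\]
By (iii) and (iv), $\partial_E\delta=\delta$. In the coordinates of Lemma 1,
\[
E=u\one+\sum_{j\ge1}(u_j-u)\pi_j+cZ+\lambda\hat y,
\]
where the $u_j(\tau)$ are the simple eigenvalues and $c(\tau)$ is a unit. We apply each summand to $\delta$.

By (2), $\partial_\one\delta=0$. By (i), $\partial_{\hat y}\delta=2k\beta s^k+O(s^{k+1})$.

Let $T$ be the difference of the two products. The fields $\pi_j$ and $\nabla\Phi'_s$ are invariant, so their $P$-components are multiples of $x$. Hence $(T(\pi_j,\pi_j),\nabla\Phi'_s)=O(s^{k+1})$. The square of $\pi_j$ for the product of $\Phi'$ is $\pi_j+T(\pi_j,\pi_j)$. Applying the character $d\Phi'_s$ gives $(\partial_{\pi_j}\delta)^2=\partial_{\pi_j}\delta+O(s^{k+1})$ for $j\ge1$. Since $\partial_{\pi_j}\delta=O(s)$, it follows that $\partial_{\pi_j}\delta=O(s^{k+1})$.

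Lastly, a unit vector $e\in P$ orthogonal to $y$ has $\hat e=\alpha e$, so $Z=\hat e*\hat e=\alpha^2\nabla\Phi^{(a)}_s$. Both $\nabla\Phi'_s$ and $\nabla\Phi^{(a)}_s$ are isotropic, and therefore
\[
\partial_Z\delta=-\tfrac12\alpha^2(\nabla\delta,\nabla\delta)=-f^2k^2\beta^2s^{2k-1}+O(s^{2k}).
\]
Altogether,
\[
(2k\lambda-1)\beta s^k\equiv cf^2k^2\beta^2s^{2k-1}\pmod{s^{k+1}}.
\]
As $2k\lambda\ne1$, we must have $k=1$ and $\beta=(2\lambda-1)/(cf^2)$.

By (iv) and Lemma 5, $\Phi^{(a)}_{ss}(0)=9a-2$, so $\Phi^{(1/3)}\ne\Phi^{(2/3)}$. Suppose $\Phi\ne\Phi^{(1/3)}$. The result just proved for $a=\frac13$ applies to both $\Phi$ and $\Phi^{(2/3)}$, and shows that they agree modulo $s^3$. The result for $a=\frac23$ then shows that they are equal. Thus $\Phi$ is one of the two potentials. Hu's value $\Phi_{ss}(0)=1$ for cubics [H1] selects $a=\frac13$.
\end{proof}

This last value is needed only for part (c) of Theorem 1.

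\begin{proof}[Proof of Theorem 1]
Suppose first that $n$ is odd, so that $H^{\ev}(V)=W$. Lemma 4 gives the coordinates. By Schur's lemma, $W$ acts on $P$ through a character $\chi$. Then $p\bullet p'=(p,p')\Theta$, where $\Theta\in W$ is dual to $\chi$. From
\[
0=(p\bullet p)\bullet p'=(p,p')\chi(\Theta)p
\]
we get $\chi(\Theta)=0$. So $\chi$ belongs to the last factor of $\mathcal A$, and $\Theta$ is a nonzero multiple of $\zeta^{m-1}$. After rescaling $P$, the multiplication table is independent of $w$. Since $E\bullet$ is the scalar $\chi(E)$ on $P$, all three assertions follow.

Now let $n$ be even. By Lemma 6, $\Phi$ converges, and its product and Euler field are given by (ii) and (iii). At every point the algebra is $\C^\rho\times\mathcal B$, where
\[
\mathcal B=\C[\zeta]/(\zeta^m)\oplus P,\qquad \zeta\hat p=0,\qquad\hat p\hat p'=(p,p')Z,\qquad Z=\omega\zeta^{m-1},\quad\omega\ne0.
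\]
The algebra $\mathcal B$ is local, and its isomorphism class does not depend on $\omega$. The eigenvalues of $E\bullet$ at $(\tau,y)$ are those at $(\tau,0)$. This proves (b) and the second assertion of (a).

For the first assertion of (a), call a vector field a \emph{symmetry} if its flow preserves the product. The identity of Hertling and Manin [HM],
\[
\mathcal L_{\xi\bullet\eta}(\bullet)=\xi\bullet\mathcal L_\eta(\bullet)+\eta\bullet\mathcal L_\xi(\bullet),
\]
shows that products of symmetries are symmetries. The fields $\hat p$ are symmetries by (ii). Hence so is $Z$, and so is its restriction to $W$.

In the coordinates of Lemma 4, a vector field on $W$ is a symmetry exactly when its Jacobian at each point is a derivation of $\mathcal A$. Let $v=\sum v_j\zeta^j$ be the coordinate on the last factor. A derivation with values in $\C\zeta^{m-1}$ kills the idempotents and the $\zeta^j$ with $j\ge2$. Therefore $\omega$ depends only on $v_1$. Choose a holomorphic root $\phi=\omega^{1/(m-1)}$ and put
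\[
h=\zeta\,\phi(v_1+2v_2\zeta+3v_3\zeta^2+\cdots),
\]
where $\phi$ is evaluated by its Taylor expansion at $v_1$. The Jacobian of $h$ is a multiple of the derivation $\zeta\,d/d\zeta$ by an element of $\mathcal A$. So $h$ is a symmetry of $W$, and $h^{m-1}=Z$.

The powers of $h$ are symmetries too. The Leibniz rule gives $[h,h^i]=0$, and then $[h^i,h^j]=0$. These fields depend only on $v_1,\dots,v_{m-1}$, so they also commute with the $\pi_j$ and the $\hat p$. If $p_1,\dots,p_b$ is a basis of $P$, then
\[
\pi_0,\dots,\pi_\rho,\quad h,\dots,h^{m-1},\quad\hat p_1,\dots,\hat p_b
\]
is thus a commuting frame with a constant multiplication table. It is the coordinate frame required in (a).

For (c), the nilpotent part of $E$ in $\mathcal B$ is $N_1=N_0+\lambda\hat y$, where $N_0$ generates the ideal $(\zeta)$. If $m\ge3$, the image of multiplication by $N_1$ is spanned by $N_1,\zeta^2,\dots,\zeta^{m-1}$, and has dimension $m-1$. Moreover $N_1^{m-1}\ne0$ for $w$ near $0$. So the block sizes are $(m,1^b)$.

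If $m=2$, then $\lambda=(4-n)/6$. When $\lambda y=0$, the rank is one and the sizes are $(2,1^b)$. Otherwise the image is spanned by $\hat y$ and $Z$, and $N_1^2=\lambda^2(y,y)Z$. The sizes are then $(3,1^{b-1})$ if $(y,y)\ne0$, and $(2,2,1^{b-2})$ if $(y,y)=0$. Since $x=\alpha y$ with $\alpha$ a unit, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\Lambda$ be the Novikov ring of curve classes modulo torsion, which is an integral domain. Since $\dim V\ge4$, monodromy fixes the curve classes. As recalled at the start of this section, $\dim P\ge3$ and $\Phi$ is an invariant potential satisfying (7). At $x=0$, formula (1) shows that $E\bullet$ acts on $P$ by $\partial_Eu=u$. The theorem now follows from Lemma 3.
\end{proof}

\end{document}
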